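# Mechanisms from the Interim Relaxation: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, self-contained proof of the main theorem of Bhawalkar, Mertzanidis, Mohan and Psomas [BMMP24]. The theorem turns an interim rule that is feasible in expectation, together with a two-level contention resolution scheme, into an exactly Bayesian incentive compatible mechanism, even if the scheme can only be queried. Its one difficult step is to toss a coin of bias exactly $a/p$, where $p$ is an unknown selection probability. The original proof imports a chain of Bernoulli factories for this step. We replace the chain by a race between random walks, whose outcome is computed by one reflection and one symmetry argument. We also observe that the $\frac{2e}{e-1}$ approximation of [BMMP24] for matroid constraints can be improved to $2$ by removing a rounding step.

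## 1 Introduction

A seller wants to maximize her revenue from selling $m$ items to $n$ additive agents, under a downward-closed constraint on the allocation. Alaei [Ala14] approached problems of this kind by enforcing supply constraints only in expectation and then rounding online. Bhawalkar et al. [BMMP24] extended this approach to general downward-closed constraints. They round an *interim* relaxation using two-level versions of contention resolution schemes [CVZ14] and of their online counterparts [FSZ21]. Their main theorem converts an $\alpha$-approximate interim rule and a $(b,c)$-selectable scheme into an $\frac{\alpha}{b(c-\epsilon)}$-approximate mechanism, with polynomially many queries to the scheme.

To preserve incentives, their mechanism scales all allocation probabilities and payments by the same factor. An element that the scheme selects with probability $p\ge c$ must therefore be kept with probability exactly $(c-\epsilon)/p$. With query access, $p$ can be sampled but is not known, and an estimate would give only approximate incentive compatibility.

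For this step, [BMMP24] invoke Morina's Bernoulli factory for division [Mor21]. Division calls a factory for subtraction, which calls one for addition, which calls one for doubling. The work lies in the last of these. Nacu and Peres [NP05] construct it from Bernstein polynomial envelopes and hypergeometric tail bounds. Huber's simpler construction [Hub16] runs a walk through an unbounded number of stages, retunes its parameters at each stage, and sums the costs of the stages.

### 1.1 Our Contributions

We prove the theorem (Theorem 1) for the same mechanisms, without assuming any result about Bernoulli factories. The mechanisms and the scaling argument are those of [BMMP24]. Our contribution is the coin.

**The proof.** Consider a random walk that steps up and down in the ratio $p:\lambda$, where $\lambda<p$. It reaches $-1$ with probability $\lambda/p$. This is the kind of coin we need, except that on failure we would wait forever. Stopping at a fixed time gives only an approximation, as in [NP05, Section 6].

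However, *given* that the walk reaches $-1$, the time it takes is distributed as the time to reach $+1$, and that time can be sampled. We take the largest of $k$ such samples as a deadline. By symmetry, the deadline costs exactly a factor $\frac{k}{k+1}$, whatever $p$ is. We cancel this factor in advance by enlarging $\lambda$.

The resulting procedure has no recursion, and its analysis needs no polynomial approximation or concentration bound. It uses $O(1/\epsilon^2)$ queries per coin, which suffices for the theorem. An optional refinement (Proposition 1) recovers the $O(1/\epsilon)$ rate that appears inside the original proof.

**Applications.** When every agent and every item carries a matroid constraint, [BMMP24] obtain a sequential $\frac{2e}{e-1}\approx3.16$ approximation. Alaei's way of rounding, combined with the scheme of Lee and Singla [LS18], gives a factor of $2$ (Application 1).

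**Roadmap.** Section 2 gives the definitions. Sections 3 and 4 contain the whole proof of the theorem. Section 5 treats matroid constraints. Appendix A discusses related work, and Appendix B proves the optional refinement.

## 2 Preliminaries

Agent $i\in[n]$ has a type $v_i=(v_{i,1},\dots,v_{i,m})$ drawn from a known distribution $\mathcal D_i$ with finite support $\mathcal V_i$. Types are independent across agents, but the coordinates of a type may be correlated. An agent who receives a set $S$ and pays $z$ has utility $\sum_{j\in S}v_{i,j}-z$.

The feasible allocations form a downward-closed family $\mathcal F\subseteq2^{[n]\times[m]}$. Let $P_{\mathcal F}$ be the convex hull of their indicator vectors, and let $P^i_{\mathcal F}$ be its projection on the coordinates of agent $i$.

### 2.1 Mechanism Design Preliminaries

An *interim rule* $(\pi,q)$ specifies, for each agent $i$ and report $r_i\in\mathcal V_i$, a probability $\pi_{i,j}(r_i)$ of receiving each item $j$ and an expected payment $q_i(r_i)$. Write
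$$u_i(v_i,r_i)=\sum_j v_{i,j}\,\pi_{i,j}(r_i)-q_i(r_i).$$
The rule is *BIC-IR* (Bayesian incentive compatible and individually rational) if $u_i(v_i,v_i)\ge\max\{0,u_i(v_i,r_i)\}$ for all $i,v_i,r_i$. Its revenue is $\sum_i\mathbb E[q_i(v_i)]$.

A mechanism induces an interim rule by averaging over its own randomness and the truthful reports of the other agents. The mechanism is BIC-IR if this rule is. A rule or mechanism is an *$\alpha$-approximation* if its revenue is at least $1/\alpha$ times that of the best feasible BIC-IR mechanism. A mechanism is *sequential* if it fixes each agent's items and payment before asking for the next report.

**Definition 1 (Feasibility in expectation).** The rule $\pi$ is feasible in expectation if $\pi_i(v_i)\in P^i_{\mathcal F}$ for all $i$ and $v_i$, and $\big(\mathbb E[\pi_{i,j}(v_i)]\big)_{i,j}\in P_{\mathcal F}$.

### 2.2 tCRS/tOCRS Preliminaries

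Let $\pi$ be feasible in expectation and let $b,c\in(0,1]$. The associated *two-level process* first draws the types $v_i\sim\mathcal D_i$. Given the types, it makes each element $(i,j)$ *active* independently with probability $b\,\pi_{i,j}(v_i)$. Let $R$ be the set of active elements.

**Definition 2 (tCRS and tOCRS).** A $(b,c)$-selectable *two-level contention resolution scheme* (tCRS) is a randomized procedure $\mu$ that selects a set $Z\subseteq R$ with $Z\in\mathcal F$, such that
$$p_{i,j}(r_i):=\Pr\big[(i,j)\in Z \,\big|\, v_i=r_i,\ (i,j)\in R\big]\ \ge\ c\qquad\text{whenever }\pi_{i,j}(r_i)>0. \tag{1}$$
It is *online* (a tOCRS) if the elements arrive agent by agent and it decides on each one upon arrival. The scheme may, but need not, look at the types of the agents who have arrived.

A *query* is one run of $\mu$ with fresh randomness. Counting each arrival as a separate query multiplies our bounds by at most $nm$.

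**Remark.** The definitions displayed in [BMMP24] do not show the conditioning on $v_i=r_i$. Their proof uses (1) as written here, and the schemes they construct satisfy it. Their theorem also requires this reading: at $\epsilon=0$, condition (1) says precisely that the numbers $c/p_{i,j}(r_i)$ used by their mechanisms are probabilities.

A bound averaged over types would not ensure this. For example, take $b=1$ and one unconstrained agent with two equally likely types, for which $\pi=(1,0)$ and $\pi=(1,1)$. Reject item 1 when item 2 is active, and otherwise accept every active element. This is $\frac12$-selectable on average, but $p_{1,1}=0$ for the second type.

### 2.3 Bernoulli Factory Preliminaries

A *$p$-coin* returns independent bits, each equal to $1$ with probability $p$. A *Bernoulli factory* [KO94] uses tosses of a $p$-coin, with $p$ unknown, to produce a coin whose bias is a prescribed function of $p$. It may also toss coins of known bias. We need one such factory, which we construct from scratch in Section 4.

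**Lemma 1.** *Let $0<\epsilon<c\le1$ be known. There is a procedure that, given a $p$-coin with unknown $p\ge c$, returns $1$ with probability exactly $(c-\epsilon)/p$ and returns $0$ otherwise. It tosses the $p$-coin at most $16c/\epsilon^2$ times in expectation.*

## 3 Mechanisms from Two-Level Schemes

Algorithm 1 describes the offline and online mechanisms of [BMMP24] together.

> **Algorithm 1: The mechanism.**
> *Input:* an interim rule $(\pi,q)$, a $(b,c)$-selectable scheme $\mu$, and $\epsilon\in[0,c)$.
>
> 1. Each agent $i$ reports $r_i\in\mathcal V_i$ and is charged $b(c-\epsilon)\,q_i(r_i)$.
> 2. Activate each $(i,j)$ independently with probability $b\,\pi_{i,j}(r_i)$, and pass the result to $\mu$.
> 3. If $\mu$ selects $(i,j)$, give item $j$ to agent $i$ with probability $(c-\epsilon)/p_{i,j}(r_i)$, using fresh randomness.
>
> If $\mu$ is a tOCRS, complete all three steps for agent $i$ before approaching agent $i+1$.

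**Theorem 1 ([BMMP24]).** *Let $(\pi,q)$ be BIC-IR, feasible in expectation, and an $\alpha$-approximation. Let $\mu$ be a $(b,c)$-selectable tCRS or tOCRS for $\mathcal F$, and let $0\le\epsilon<c$. Then Algorithm 1 is a feasible BIC-IR mechanism and an $\frac{\alpha}{b(c-\epsilon)}$-approximation. It is sequential if $\mu$ is a tOCRS.*

*For $\epsilon>0$, it can be implemented with only query access to $\mu$, and the expected number of queries is at most*
$$1+\frac{16\,nm}{\epsilon^2}\ =\ \mathrm{poly}\Big(\sum_i|\mathcal V_i|,\ m,\ \frac1\epsilon\Big).$$

*Proof.* By (1), step 3 is well defined. The allocation is a subset of the set that $\mu$ selects, so it lies in $\mathcal F$. With a tOCRS, the mechanism is sequential by construction.

Suppose agent $i$ reports $r_i$ and the others are truthful. She receives item $j$ with probability
$$b\,\pi_{i,j}(r_i)\cdot p_{i,j}(r_i)\cdot\frac{c-\epsilon}{p_{i,j}(r_i)}=b(c-\epsilon)\,\pi_{i,j}(r_i),$$
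and she never receives it if $\pi_{i,j}(r_i)=0$. The interim rule of the mechanism is therefore $b(c-\epsilon)\cdot(\pi,q)$. All utilities and the revenue are multiplied by the same positive number. This gives BIC-IR and the approximation ratio.

It remains to implement step 3 with queries. Simulate the two-level process with agent $i$'s type fixed to $r_i$ and with $(i,j)$ forced to be active, drawing all other types and activations afresh. Run a fresh copy of $\mu$ and record whether it selects $(i,j)$.

Given $v_i=r_i$, the activation of $(i,j)$ is independent of all other types and activations. Forcing it is thus the same as conditioning on it, so one query is one toss of a $p_{i,j}(r_i)$-coin. Lemma 1 now implements step 3 exactly. The simulation uses no report other than $r_i$, so it can be done during agent $i$'s turn.

There is one real run of $\mu$ and there are at most $nm$ calls to Lemma 1. Since $c\le1$ and $n\le\sum_i|\mathcal V_i|$, the query bound follows. ∎

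## 4 Constructing the Factory

Set
$$a=c-\epsilon,\qquad k=\Big\lceil\frac{2a}{\epsilon}\Big\rceil,\qquad\lambda=\frac{k+1}{k}\,a .$$
Then $1\le k\le2c/\epsilon$ and $\lambda\le a+\epsilon/2\le p-\epsilon/2$.

A *$\lambda$-walk* starts at $0$ and flips a fair coin at each step. On heads it adds a toss of the $p$-coin, and on tails it subtracts a toss of a $\lambda$-coin. So it moves up with probability $p/2$, moves down with probability $\lambda/2$, and otherwise pauses.

> **Algorithm 2: Division by a random deadline.**
>
> 1. Run $k$ independent $\lambda$-walks, each until it first reaches $+1$. Let $T_1,\dots,T_k$ be the times they take.
> 2. Run one more $\lambda$-walk until the time $T_0$ at which it first reaches $-1$. If this has not happened after $\max\{T_1,\dots,T_k\}$ steps, stop and return $0$.
> 3. Sort $T_0,T_1,\dots,T_k$ in increasing order, breaking ties uniformly at random. Return $0$ if $T_0$ comes last, and $1$ otherwise.

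*Proof of Lemma 1.* We first bound the cost. Let $S_t$ be the position of the first walk after $t$ steps. Step $s$ has mean $(p-\lambda)/2\ge\epsilon/4$ and is independent of the event $\{T_1\ge s\}$. Hence, for every $t$,
$$1\ \ge\ \mathbb E\big[S_{\min(T_1,t)}\big]=\frac{p-\lambda}{2}\;\mathbb E\big[\min(T_1,t)\big]. \tag{2}$$
Letting $t\to\infty$ gives $\mathbb E[T_1]\le4/\epsilon$. In particular, $T_1$ is finite almost surely. The algorithm takes at most $2(T_1+\dots+T_k)$ steps, each with at most one toss of the $p$-coin. Its expected cost is therefore at most $8k/\epsilon\le16c/\epsilon^2$.

We now compute the bias. Imagine that the last walk is never cut off, and put $T_0=\infty$ if it never reaches $-1$. The algorithm returns $1$ exactly when $T_0$ is finite and does not come last in the sorted order.

Reflection in $0$ is a bijection from the paths that first reach $+1$ at time $t$ to the paths that first reach $-1$ at time $t$. It turns a path with $d+1$ up-steps and $d$ down-steps into one with $d$ up-steps and $d+1$ down-steps, and it keeps the pauses. So it multiplies the probability of each path by $\lambda/p$, and
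$$\Pr[T_0=t]=\frac\lambda p\,\Pr[T_1=t]\qquad\text{for every finite }t. \tag{3}$$

Summing over $t$ gives $\Pr[T_0<\infty]=\lambda/p$. By (3), conditioned on $T_0<\infty$, the times $T_0,T_1,\dots,T_k$ are independent and identically distributed. Each is then equally likely to come last. The algorithm therefore returns $1$ with probability
$$\frac\lambda p\cdot\frac{k}{k+1}=\frac ap.\qquad∎$$

This completes the proof of Theorem 1.

### 4.1 Efficient Implementation Considerations

The theorem asks only for polynomial dependence on $1/\epsilon$, but the factory cited in [BMMP24] has linear dependence. We can match this by preceding the race with one round of gambler's ruin, so that the race is rarely needed.

**Proposition 1.** *Lemma 1 holds with $40/\epsilon$ in place of $16c/\epsilon^2$. Consequently, $1+40nm/\epsilon$ queries suffice in expectation in Theorem 1.*

The proof is in Appendix B.

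## 5 Applications

The applications of Theorem 1 in [BMMP24] carry over unchanged. For matroid constraints one can do better. The factor $\frac{e}{e-1}$ in their bound comes from activating an agent's items independently and then repairing her bundle. One can instead draw a feasible bundle from the start and run a separate online scheme for each item, as Alaei [Ala14] does for supply constraints.

Like [BMMP24], we use the following result for this application. It plays no role in Theorem 1.

**Fact ([LS18]).** *Fix a matroid, a point $x$ in its independent set polytope, and a known arrival order. Suppose each element $e$ is active independently with probability $x_e$. There is an online algorithm that selects an independent set of active elements and selects each $e$ with probability at least $x_e/2$.*

**Application 1.** *Suppose an allocation is feasible exactly when each agent $i$'s bundle lies in a downward-closed family $\mathcal F_i$ and the recipients of each item $j$ are independent in a matroid $M_j$. Then there is a sequential BIC-IR mechanism that is a $2$-approximation.*

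*Proof.* Let $(\pi,q)$ be the interim rule of an optimal mechanism. Since $\pi$ averages feasible allocations, $\pi_i(r_i)$ is the vector of marginals of a distribution on $\mathcal F_i$. For the same reason, $x^j=(\mathbb E[\pi_{i,j}(v_i)])_i$ lies in the polytope of $M_j$. For each item $j$, start the algorithm of the Fact on $(M_j,x^j)$.

When agent $i$ reports $r_i$, charge her $q_i(r_i)/2$ and draw a bundle $R_i\in\mathcal F_i$ with marginals $\pi_i(r_i)$. Tell algorithm $j$ that $i$ is active exactly when $j\in R_i$.

Under truthful reporting, the activations that algorithm $j$ sees are independent with probabilities $x^j$. It therefore selects an active $i$ with some probability $p_{i,j}\ge\frac12$. This probability does not depend on $r_i$, because the algorithm sees only activations. If it selects $i$, give her item $j$ with probability $1/(2p_{i,j})$.

Agent $i$ receives a subset of $R_i$, and the recipients of item $j$ are independent in $M_j$. So the allocation is feasible. The interim rule is $\frac12(\pi,q)$, which is BIC-IR and earns half the optimal revenue. ∎

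## A Further Related Work

**Bernoulli factories.** Keane and O'Brien [KO94] characterized the functions that admit a factory, and Nacu and Peres [NP05] gave fast factories, including one for division. Huber [Hub16] obtained linear factories whose cost has the optimal order, and he later presented recursive constructions within a general framework for perfect simulation [Hub19]. Lemma 1 is thus a new proof of a known kind of statement.

Dughmi et al. [DHKN21] introduced factories into mechanism design as a way to obtain exact incentive compatibility. Paes Leme and Niazadeh [PN26] include a self-contained factory for $p\mapsto Cp$ under the promise $Cp\le\frac14$. The target bias here can be as large as $1-\epsilon/c$.

**Sources of the ideas.** The ruin probability $\lambda/p$ and identity (3) are classical facts about first passages [Fel68, Chapter XIV]. Using symmetry to remove an unknown distribution goes back to von Neumann [vN51]. The closest constructions are the truncated walk of [NP05, Section 6], which is approximate, and the staged walk of [Hub16], which is exact. Spending part of the slack to enlarge a known constant is an idea from [Hub16], as is the first phase in Appendix B. The step we have not seen elsewhere is the random deadline, which makes the loss from truncation a known constant.

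## B Missing Proof from Section 4

*Proof of Proposition 1.* Keep $a$ and $k$ from Section 4, but now set $\lambda=2^{1/k}a$. Since $2^{1/k}\le1+1/k$, we still have $\lambda\le a+\epsilon/2$. As $p-a\ge\epsilon$, this gives $p-\lambda\ge(p-a)/2$. Write $\theta=a/p$, so that
$$\theta^k=\tfrac12(\lambda/p)^k\le\tfrac12.$$

The procedure has two phases.

1. Start an $a$-walk (up with probability $p/2$, down with probability $a/2$) at position $1$. Stop it as soon as it is at $0$ or $k$. If it stops at $0$, return $1$.
2. Otherwise, run a $\lambda$-walk from $0$ until it first reaches $+k$, at time $T$. Run a second $\lambda$-walk from $0$ for at most $T$ steps. Return $1$ if it first reaches $-k$ before time $T$, a fair bit if it does so at time $T$, and $0$ otherwise.

*Bias.* Reflection gives (3) for the levels $\pm k$, with the factor $(\lambda/p)^k$. By symmetry, Phase 2 returns $1$ with probability $\frac12(\lambda/p)^k=\theta^k$.

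Let $h$ be the probability that Phase 1 stops at $k$, and let $S_t$ be the position of its walk. Since $\frac p2(\theta-1)+\frac a2(\theta^{-1}-1)=0$, the stopped process $\theta^{S_t}$ is a bounded martingale. Optional stopping gives
$$\theta=(1-h)+h\,\theta^k .$$
The right-hand side is the probability of returning $1$, so the bias is correct. The same equation gives
$$h=\frac{1-\theta}{1-\theta^k}\le\frac{2(p-a)}{p}.$$

*Cost.* We use the drift calculation of (2). Phase 1 has drift $(p-a)/2$ and expected displacement $hk-1$. Its expected number of steps is therefore at most $2hk/(p-a)\le4k/p$.

If Phase 2 is run, its expected number of steps is at most
$$2\,\mathbb E[T]\le\frac{4k}{p-\lambda}\le\frac{8k}{p-a}.$$
It is run with probability $h$, so it contributes at most $16k/p$. The total is at most $20k/p\le40/\epsilon$, because $k\le2c/\epsilon$ and $p\ge c$. Each step tosses the $p$-coin at most once. ∎
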